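# A Short Proof of the Capacity Theorems for Degraded Relay Broadcast Channels

Claude

*Autonomous unpublished manuscript*

**Abstract**

A short proof is given for the capacity regions of the degraded relay broadcast channels (RBCs) of Liang and Veeravalli. One coding argument and one converse cover the partially and the fully cooperative channel, discrete memoryless or Gaussian, with or without feedback. The main simplification is in the Gaussian converse, which no longer invokes the entropy power inequality. The output of the stronger user is written as an average of exchangeable pieces, so that the weaker user in effect observes only some of the pieces. The chain rule and the fact that conditioning reduces entropy then give the sharp bound. The capacity regions of the non-degraded channels with feedback follow as corollaries.

## 1 Introduction

A relay broadcast channel combines the broadcast channel [5] with the relay channel [6]. A source sends a common message and two private messages to two users, who may transmit in order to help each other. Liang and Veeravalli [18] found the capacity region when this channel is physically degraded, in both the discrete memoryless case [18, Theorem 3] and the Gaussian case [18, Theorem 4]. They extended these results to feedback and to cooperation in both directions. Related models were studied in, e.g., [2, 16, 17].

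The hardest part of this theory is the Gaussian converse. The proof in [18] follows Bergmans [1] and El Gamal [9] in relying on the entropy power inequality (EPI) [3, 22], which remains the standard tool for such problems (e.g., [10, 16]). For the broadcast channel without relaying, there are converses that use other tools. One integrates the minimum mean square error over the signal-to-noise ratio [13]. Another shows that an optimal distribution exists and then that it is Gaussian [12, 19]. To our knowledge, every earlier converse needs either the EPI or an analytic substitute of this kind.

In this paper, we prove the Gaussian converse with the tools of the point-to-point converse: Fano's inequality, the chain rule, the fact that conditioning reduces entropy, and the maximum entropy property of the Gaussian distribution. The step that replaces the EPI is Lemma 1, which we prove in full. Its mechanism is Han's inequality [14], and the closest earlier idea is in the work of Kamath and Nair [15] on sums of independent random variables. Section 4 explains what is borrowed.

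The results proved here are the following, with the theorems of [18] numbered as in its arXiv version.

- Theorem 3 gives the capacity region of the degraded discrete memoryless RBC, including the cardinality bound. It contains Theorems 3 and 12 of [18].
- Theorem 4 gives the capacity region of the degraded Gaussian RBC. It contains Theorems 4, 7, 13 and 17 of [18].
- Corollaries 1 and 2 give the capacity regions of non-degraded channels with feedback. They contain Theorems 6, 8, 16 and 18 of [18].

These are all the capacity theorems of [18], and no result of [18] is assumed. We do not revisit its non-matching bounds for non-degraded channels without feedback.

Logarithms have base 2, and $x^n=(x_1,\dots,x_n)$. We write $\bar x=1-x$, $\mathcal C(x)=\frac12\log(1+x)$ and $g(v)=\frac12\log(2\pi e v)$. Thus $h(Y)\le g(v)$ whenever $\mathsf EY^2\le v$. Rates are nonnegative, regions are closed, and the rounding of $2^{nR}$ to an integer is ignored.

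Section 2 treats degraded channels, and Section 3 treats general channels with feedback. Section 4 compares the proof with earlier ones, and Section 5 concludes. The remaining proofs are in three short appendices.

## 2 Degraded Relay Broadcast Channels

We first define the model, then treat the discrete memoryless channel, and then the Gaussian channel.

### 2.1 System Model

**Definition 1.** An RBC is a memoryless channel $p(y_1,y_2|x,x_1,x_2)$. The source sends $x$, and user $k$ sends $x_k$ and receives $y_k$. This is the *fully cooperative* model. The *partially cooperative* model is the special case in which $x_2$ takes only one value. The RBC is *degraded* if
$$p(y_1,y_2|x,x_1,x_2)=p(y_1|x,x_1,x_2)\,p(y_2|y_1,x_1,x_2).$$

We write $\mathbf Y_i=(Y_{1,i},Y_{2,i})$ for the pair of outputs at time $i$.

**Definition 2.** A code of length $n$ carries independent uniform messages $W_0,W_1,W_2$ of rates $R_0,R_1,R_2$.

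- *Without feedback*, $X^n$ is a function of the messages, $X_{k,i}$ is a function of $Y_k^{i-1}$, and user $k$ estimates $(W_0,W_k)$ from $Y_k^n$.
- *With feedback*, $X_i$ and $X_{1,i}$ may also depend on $\mathbf Y^{i-1}$, and user 1 decodes from $\mathbf Y^n$. User 2 is unchanged.

The error probability $P_e$ is the probability that either user errs. The capacity region is the closure of the set of rate triples for which there are codes with $P_e\to0$ as $n\to\infty$.

Randomized encoders gain nothing, since their random seeds can be fixed.

**Definition 3.** The *degraded Gaussian RBC* is
$$Y_1=X+aX_1+bX_2+Z_1,\qquad Y_2=X+X_1+dX_2+Z_1+Z'. \tag{1}$$
Here $a,b,d$ are real constants, and $Z_1,Z'$ are independent centered Gaussian variables with variances $N_1>0$ and $N_2-N_1>0$. The transmitted sequences $x^n,x_1^n,x_2^n$ must have average powers at most $P>0$, $P_1>0$ and $P_2\ge0$, respectively.

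This channel is degraded, because $Y_2-Y_1$ depends only on $(X_1,X_2,Z')$. The D-AWGN channels of [18] are the cases $a=0$, $X_2\equiv0$ and $a=d=0$, $b=1$. The self-interfered channels of [18] are also of the form (1).

**Definition 4.** A distribution of $(U,X,X_1,X_2)$ is *admissible* if $X_1$ and $X_2$ are functions of $U$. With $(Y_1,Y_2)$ generated from the inputs by the channel, we set
$$I_1=I(U;Y_1|X_1,X_2),\qquad I_2=I(U;Y_2|X_2),\qquad I_3=I(X;Y_1|U).$$

### 2.2 Discrete Memoryless RBCs

The next two bounds are stated so that they also apply to the Gaussian channel.

**Theorem 1.** *(Inner Bound) For a discrete memoryless RBC and an admissible distribution with $U$ finite-valued, the capacity region without feedback contains every triple with*
$$R_0+R_2\le\min\{I_1,I_2\},\qquad R_1\le I_3. \tag{2}$$
*The same holds for the channel (1) and any admissible jointly Gaussian distribution with $\mathsf EX^2<P$, $\mathsf EX_1^2<P_1$ and $X_2=0$.*

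*Proof.* See Appendix A. □

**Theorem 2.** *(Outer Bound) For a degraded discrete memoryless or Gaussian RBC, every code with feedback yields an admissible distribution such that*
$$(1-P_e)(R_0+R_2)-\tfrac1n\le\min\{I_1,I_2\},\qquad (1-P_e)R_1-\tfrac1n\le I_3. \tag{3}$$
*In the discrete case $U$ is finite-valued. In the Gaussian case $\mathsf EX^2\le P$ and $\mathsf EX_1^2\le P_1$.*

*Proof.* See Appendix B. □

**Theorem 3.** *(Capacity Region for Degraded Discrete Memoryless RBC) With or without feedback, the capacity region of a degraded discrete memoryless RBC is the set of triples satisfying*
$$\begin{aligned}R_0+R_2&\le\min\{I(U,X_1;Y_2|X_2),\ I(U;Y_1|X_1,X_2)\},\\ R_1&\le I(X;Y_1|U,X_1,X_2)\end{aligned} \tag{4}$$
*for some $p(u,x_1,x_2)p(x|u)$ with $|\mathcal U|\le|\mathcal X||\mathcal X_1||\mathcal X_2|+2$.*

*Proof.* For achievability, apply Theorem 1 with $(U,X_1,X_2)$ in place of $U$.

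For the converse, take the distribution given by Theorem 2. Since it is admissible, it factors as required and (4) reads as (2). To reduce $\mathcal U$, write
$$I_1=H(Y_1|X_1,X_2)-H(Y_1|U),\qquad I_2=H(Y_2|X_2)-H(Y_2|U),$$
$$I_3=H(Y_1|U)-H(Y_1|X,X_1,X_2).$$
These are determined by $p(x,x_1,x_2)$, $H(Y_1|U)$ and $H(Y_2|U)$, that is, by the average over $u$ of a vector with $r=|\mathcal X||\mathcal X_1||\mathcal X_2|+1$ free coordinates. By Carathéodory's theorem, a convex combination of points of $\mathbb R^r$ is a convex combination of at most $r+1$ of them. We may therefore reweight $U$ onto $r+1$ of its values, keeping $p(x,x_1,x_2|u)$ fixed. This preserves admissibility and $I_1,I_2,I_3$.

The distributions allowed in the theorem form a compact set, on which the bounds (4) are continuous. Letting $n\to\infty$ and $P_e\to0$ in (3) completes the proof. □

### 2.3 Gaussian RBCs

**Theorem 4.** *(Capacity Region for Degraded Gaussian RBC) With or without feedback, the capacity region of the channel (1) is the set of triples satisfying*
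$$\begin{aligned}R_0+R_2&\le\min\left\{\mathcal C\!\left(\frac{\beta\bar\alpha P}{\alpha P+N_1}\right),\ \mathcal C\!\left(\frac{P_1+\bar\alpha P+2\sqrt{\bar\beta\bar\alpha PP_1}}{\alpha P+N_2}\right)\right\},\\ R_1&\le\mathcal C\!\left(\frac{\alpha P}{N_1}\right)\end{aligned} \tag{5}$$
*for some $\alpha,\beta\in[0,1]$.*

*Proof.* We use as parameters the power $A=\alpha P$ spent on $W_1$ and the power $K=\bar\beta\bar\alpha P$ sent coherently with user 1. They range over all $A,K\ge0$ with $A+K\le P$. The three bounds in (5) are, in order,
$$\begin{aligned}J_1&=g(P-K+N_1)-g(A+N_1),\\ J_2&=g\big(P+P_1+2\sqrt{KP_1}+N_2\big)-g(A+N_2),\\ J_3&=g(A+N_1)-g(N_1).\end{aligned} \tag{6}$$
Put $Y=X+Z_1$. For an admissible distribution with $\mathsf EX^2$ and $\mathsf EX_1^2$ finite, subtracting the known inputs gives
$$\begin{aligned}I_1&=h(Y|X_1,X_2)-h(Y|U),\\ I_2&=h(Y+X_1+Z'|X_2)-h(Y+Z'|U),\\ I_3&=h(Y|U)-g(N_1).\end{aligned} \tag{7}$$
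Each of these entropies is finite and at least $g(N_1)$.

For achievability, let $X_1,U',X'$ be independent centered Gaussian variables with variances $P_1$, $P-A-K$ and $A$. Take
$$X_2=0,\qquad U=(X_1,U'),\qquad X=\sqrt{K/P_1}\,X_1+U'+X'.$$
Then (7) equals (6) term by term. Multiply $(U,X,X_1)$ by a factor less than 1, apply Theorem 1, and let the factor tend to 1.

The converse is in Appendix C. It rests on the following lemma. □

**Lemma 1.** *Let $\mathsf EY^2<\infty$, let $Z'\sim\mathcal N(0,N')$ be independent of $(U,Y)$, and let $v,N'>0$. Then*
$$h(Y|U)\ge g(v)\quad\Longrightarrow\quad h(Y+Z'|U)\ge g(v+N').$$

*Proof.* Decreasing $v$ preserves the hypothesis, and $g$ is continuous. We may therefore assume that $v/(v+N')=k/L$ for integers $1\le k<L$.

Let $G_1,\dots,G_L$ be i.i.d. centered Gaussian variables, independent of $(U,Y)$, with variance $\sigma^2=Lv=k(v+N')$. Let $\tilde G_j$ be the average of the first $j$ of them, and define
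$$V_i=Y+G_i-\tilde G_L,\qquad \Delta_j=h(V_1,\dots,V_j|U)-h(G_1,\dots,G_j),\qquad\Delta_0=0.$$

The linear map $(t_1,\dots,t_j)\mapsto\big(\frac1j\sum_i t_i,\ t_2-t_1,\dots,t_j-t_1\big)$ has determinant 1, so it preserves entropy. It sends
$$V^j\mapsto(Y+\tilde G_j-\tilde G_L,\ D),\qquad G^j\mapsto(\tilde G_j,\ D),$$
with the same vector $D=(G_2-G_1,\dots,G_j-G_1)$. This vector is uncorrelated with $\tilde G_j$ and $\tilde G_L$, and hence is independent of $(U,Y,\tilde G_j,\tilde G_L)$. Its entropy cancels in $\Delta_j$, leaving
$$\Delta_j=h(Y+\tilde G_j-\tilde G_L|U)-g(\sigma^2/j).$$
This is finite, since the entropy on the right is at least $h(Y|U)$ and its argument has a finite second moment. The variance of $\tilde G_k-\tilde G_L$ is $\sigma^2/k-\sigma^2/L=N'$. Therefore
$$\Delta_L=h(Y|U)-g(v)\ge0,\qquad \Delta_k=h(Y+Z'|U)-g(v+N').$$

Given $U$, the variables $V_1,\dots,V_L$ are exchangeable. Hence
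$$h(V_{j+1}|V_1,\dots,V_j,U)\le h(V_{j+1}|V_2,\dots,V_j,U)=h(V_j|V_1,\dots,V_{j-1},U).$$
By the chain rule, the increments $\Delta_j-\Delta_{j-1}$ are nonincreasing. Thus $\Delta_k\ge\frac kL\Delta_L\ge0$. □

**Remark 1.** The average of all $L$ pieces $V_i$ is $Y$, the signal at user 1. The average of $k$ pieces is distributed as $Y+Z'$, the signal at user 2. Adding Gaussian noise has thus been turned into erasing pieces, and $k$ of $L$ exchangeable pieces carry at least a fraction $k/L$ of their joint entropy.

## 3 RBCs with Feedback

With feedback, user 1 sees both outputs, so the channel need not be degraded to begin with. The two reductions in this section are those of [18].

### 3.1 Discrete Memoryless RBCs with Feedback

**Corollary 1.** *(Capacity Region for RBC with Feedback) For any discrete memoryless RBC with feedback, the capacity region is the region of Theorem 3 with $Y_1$ replaced by $(Y_1,Y_2)$.*

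*Proof.* The RBC whose outputs are $(Y_1,Y_2)$ and $Y_2$ is degraded, and it has the same feedback codes as the original channel. □

### 3.2 Gaussian RBCs with Feedback

**Corollary 2.** *(Capacity Region for AWGN RBC with Feedback) Let $Y_1=X+X_2+Z_1$ and $Y_2=X+X_1+Z_2$, where $Z_1,Z_2$ are independent centered Gaussian variables with variances $N_1,N_2>0$. Impose the power constraints of Definition 3. The capacity region with feedback is (5) with $N_1$ replaced by $\hat N=N_1N_2/(N_1+N_2)$.*

*Proof.* Let $S=(N_2Y_1+N_1Y_2)/(N_1+N_2)$. The map $(Y_1,Y_2)\mapsto(S,Y_2)$ is invertible, so giving user 1 the output $S$ does not change the set of feedback codes.

The noise in $S$ is $\hat Z=(N_2Z_1+N_1Z_2)/(N_1+N_2)$, and $\mathsf E\hat Z^2=\mathsf E\hat ZZ_2=\hat N$. Hence $Z_2-\hat Z$ is independent of $\hat Z$ and has variance $N_2-\hat N>0$. The pair $(S,Y_2)$ therefore has the form (1), and Theorem 4 applies. The partially cooperative case is $P_2=0$. □

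## 4 Comments on Earlier Proofs

The Gaussian converse in [18, Appendix E] has three ingredients beyond its single-letter bounds. It applies the EPI for each value of the conditioning variables. It averages the result over those values and over time, using the convexity of $\log(2^x+c)$. It also estimates conditional variances at each time and averages these.

Textbook devices [10] shorten the averaging steps, and we use two of them: a time-sharing variable and a linear projection. They leave the EPI in place, however, and the EPI needs a proof of its own. Known proofs use Fisher information along the heat flow [3, 22], the estimation error [13], or a transport map [20]. Lemma 1 replaces both the EPI and the convexity argument by one linear change of variables and the chain rule. It holds conditionally from the outset and needs no smoothness of densities.

The *statement* of Lemma 1 is classical: it is the conditional EPI with one Gaussian summand. The last step of its proof is Han's inequality [14] for exchangeable variables. The ratio $k/L$ appears as the squared maximal correlation of partial sums in Dembo, Kagan and Shepp [7]. Kamath and Nair [15] showed, by a short information-theoretic argument, that it is also the strong data processing constant of such sums. The inequality $\Delta_k\ge\frac kL\Delta_L$ is a form of the Gaussian case of their result. Courtade and Wang [4] use Shearer's inequality in a related way for convolutions. Our contribution is the direct construction in Lemma 1 and its use in the capacity converse, which we have not seen elsewhere.

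For the discrete theorem, the gain is economy rather than a new idea. Appendix A combines superposition coding [5], decode-and-forward relaying [6], backward decoding [23, 24] and Shannon's threshold bound [21]. It needs one codebook and no joint decoding across blocks. It also uses no typical sets, so the Gaussian case needs no discretization. Appendix B uses the auxiliary variable of [18], which descends from [8, 11], and does the calculation once for all the models.

## 5 Concluding Remarks

We derived the ten capacity theorems of [18] from one inner bound, one outer bound and an elementary lemma on exchangeable variables. Setting $X_1=X_2=0$ in Appendices B and C also gives the converse for the physically degraded Gaussian broadcast channel, with or without feedback [1, 9]. Lemma 1 can likewise replace the EPI in other scalar converses that use it only to add independent Gaussian noise.

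# Appendix

## A Proof of Theorem 1

All decoding steps use the following form of Shannon's bound [21].

**Lemma 2.** *Let $(S^n,T^n,Y^n)$ consist of i.i.d. copies of $(S,T,Y)$. Assume that these are finite-valued, or jointly Gaussian with $Y$ nondegenerate given $(S,T)$. A list contains $T^n$ and at most $2^{nR}-1$ rivals. Given $(S^n,Y^n)$, each rival has distribution $\prod_i p(t_i|S_i)$. If $R<I(T;Y|S)$ or $R=0$, then with probability tending to 1, $T^n$ is the unique entry that maximizes*
$$\Lambda(t^n)=\prod_{i=1}^n\frac{p(Y_i|S_i,t_i)}{p(Y_i|S_i)}.$$

*Proof.* If $R=0$, there are no rivals. Otherwise fix $\gamma$ with $R<\gamma<I(T;Y|S)$. By the law of large numbers, $\Lambda(T^n)>2^{n\gamma}$ with probability tending to 1. For each rival, $\Lambda$ has mean 1. By Markov's inequality and the union bound, some rival reaches $2^{n\gamma}$ with probability at most $2^{n(R-\gamma)}$. □

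Write $R=R_0+R_2$. After multiplying the rates by a factor less than 1 and arbitrarily close to 1, we may assume that each inequality in (2) is strict or has left side zero. Below, $m'$ and $m$ range over $2^{nR}$ values, and $w$ ranges over $2^{nR_1}$ values.

*Random Codebook Generation:* Draw the following words letter by letter, independently given the words on which they are superimposed.

1. One word $x_2^n$, from $p(x_2)$.
2. For each $m'$, a word $x_1^n(m')$ on $x_2^n$, from $p(x_1|x_2)$.
3. For each $(m',m)$, a word $u^n(m',m)$ on $(x_1^n(m'),x_2^n)$, from $p(u|x_1,x_2)$.
4. For each $(m',m,w)$, a word $x^n(m',m,w)$ on $u^n(m',m)$, from $p(x|u)$.

*Encoding:* Fix $B$ and use $B+1$ blocks of length $n$. Split $(W_0,W_2)$ into $m_1,\dots,m_B$ and $W_1$ into $w_1,\dots,w_B$. Set $m_0=m_{B+1}=w_{B+1}=1$. In block $j$, the source sends $x^n(m_{j-1},m_j,w_j)$, user 1 sends $x_1^n$ at its estimate of $m_{j-1}$, and user 2 sends $x_2^n$. In the Gaussian case, a word that violates its power constraint is replaced by zero.

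*Decoding:* The users apply the test of Lemma 2 to the outputs of block $j$ as follows.

| User | Known | Sought | $S$ | $T$ | $Y$ | Condition |
|---|---|---|---|---|---|---|
| 1 | $m_{j-1}$ | $m_j$ | $(X_1,X_2)$ | $U$ | $Y_1$ | $R<I_1$ |
| 1 | $m_{j-1},m_j$ | $w_j$ | $U$ | $X$ | $Y_1$ | $R_1<I_3$ |
| 2 | $m_j$ | $m_{j-1}$ | $X_2$ | $U$ | $Y_2$ | $R<I_2$ |

User 1 performs its tests after each of the blocks $j=1,\dots,B$. User 2 waits until the end and proceeds backward through $j=B+1,\dots,2$. Each user takes the "known" indices from its previous estimates, starting from $m_0$ or $m_{B+1}$.

*Error Analysis:* Consider an ideal run in which user 1 always sends $x_1^n(m_{j-1})$, no word is replaced by zero, and every test is given the correct known indices. In each block, the selected words and the outputs are then i.i.d. across letters with the chosen distribution.

In each row of the table, the rivals are obtained by changing the sought index. Given $S^n$, each rival is drawn from $\prod_i p(t_i|S_i)$ independently of the transmitted words and the outputs. In the third row this holds because changing $m_{j-1}$ redraws both $x_1^n$ and $u^n$. By Lemma 2 and the union bound, all $3B$ tests succeed with probability tending to 1. In the Gaussian case, the law of large numbers shows that all the transmitted words also meet their power constraints with probability tending to 1.

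On this event, induction over the tests shows that the actual run with the same channel randomness coincides with the ideal run. Hence $P_e\to0$ on average over codebooks, and so also for some sequence of codebooks. The rates achieved are $B/(B+1)$ times $(R_0,R_1,R_2)$. Let $B\to\infty$. □

## B Proof of Theorem 2

Let $M=(W_0,W_2)$ and $U_i=(M,\mathbf Y^{i-1})$. By Fano's inequality, the two left sides of (3) are at most $\frac1nI(M;Y_2^n)$ and $\frac1nI(W_1;\mathbf Y^n)$, respectively. The chain rule gives
$$I(M;Y_2^n)\le\sum_iI(M;\mathbf Y_i|\mathbf Y^{i-1})\le\sum_iI(U_i;\mathbf Y_i|X_{1,i},X_{2,i}), \tag{8}$$
$$I(M;Y_2^n)=\sum_iI(M;Y_{2,i}|Y_2^{i-1})\le\sum_iI(U_i;Y_{2,i}|X_{2,i}), \tag{9}$$
$$I(W_1;\mathbf Y^n)\le\sum_iI(W_1;\mathbf Y_i|U_i)=\sum_iI(X_i;\mathbf Y_i|U_i). \tag{10}$$
The last steps of (8) and (9) hold because $X_{1,i}$ is a function of $\mathbf Y^{i-1}$ and $X_{2,i}$ is a function of $Y_2^{i-1}$. The first step of (10) uses the independence of $W_1$ and $M$. Its second step holds because $X_i$ is a function of $(W_1,U_i)$ and the channel is memoryless.

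By degradedness, $(U_i,X_i)\to(Y_{1,i},X_{1,i},X_{2,i})\to Y_{2,i}$ is a Markov chain. We may therefore replace $\mathbf Y_i$ by $Y_{1,i}$ on the right sides of (8) and (10).

Let $Q$ be uniform on $\{1,\dots,n\}$ and independent of everything else. Put $U=(Q,U_Q)$, and let $X,X_1,X_2,Y_1,Y_2$ be the letters at time $Q$. This distribution is admissible, and it inherits the power constraints. Divided by $n$, the right sides of (8)–(10) become
$$I(U;Y_1|X_1,X_2,Q)\le I_1,\qquad I(U;Y_2|X_2,Q)\le I_2,\qquad I(X;Y_1|U)=I_3,$$
where the inequalities hold because $Q$ is a function of $U$. This proves (3). □

## C Proof of the Converse for Theorem 4

Take the distribution given by Theorem 2, and recall (6) and (7). Define $A\ge0$ by
$$h(Y|U)=g(A+N_1).$$
Lemma 1, with $N'=N_2-N_1$, gives
$$h(Y+Z'|U)\ge g(A+N_2).$$

Let $cX_1$ be the orthogonal projection of $X$ onto the span of $X_1$ in $L^2$, and put $K=\mathsf E(cX_1)^2$. Then $\mathsf E(X-cX_1)^2\le P-K$ and $\mathsf EXX_1=c\,\mathsf EX_1^2\le\sqrt{KP_1}$. The maximum entropy bound gives
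$$h(Y|X_1,X_2)\le h(Y-cX_1)\le g(P-K+N_1),$$
$$h(Y+X_1+Z'|X_2)\le g\big(P+P_1+2\sqrt{KP_1}+N_2\big).$$

Substituting these four displays in (7) yields $I_1\le J_1$, $I_2\le J_2$ and $I_3=J_3$. Also $J_1\ge I_1\ge0$, which forces $A+K\le P$.

The pair $(A,K)$ thus lies in a compact triangle, on which $J_1,J_2,J_3$ are continuous. Letting $n\to\infty$ and $P_e\to0$ in (3), along a subsequence on which $(A,K)$ converges, gives (5). By the same compactness, the region (5) is closed, so it contains the capacity region. □
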